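\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\exim}{\mathrm{EXIM}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ent}{\mathbf{H}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Growth rates and induced minors]{Growth rates of matroids with an excluded induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35, 11B30}

\begin{abstract}
Douthitt and Oxley described the binary matroids that avoid two given connected rank-$3$ matroids as induced minors. In this paper, we exclude an arbitrary matroid $N$ that is representable over a prime field $GF(p)$. We prove that every simple rank-$r$ $GF(p)$-representable matroid $M$ without $N$ as an induced minor has a flat that fills a constant proportion of the projective geometry it spans and has at least $|E(M)|/r^{2+o(1)}$ elements. Over every finite field of characteristic $p$, we prove that excluding $N$ as an induced minor and an affine geometry over $GF(p)$ as a restriction leaves at most $r^{2+o(1)}$ elements. In both results, the exponent $2$ is best possible.
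\end{abstract}

\maketitle

\section{Introduction}

For undefined matroid terms, see \cite{ox}. Matroids here are simple, and we simplify after contracting. The restrictions of a matroid to its flats are its \textit{induced restrictions}, and the contractions of these are its \textit{induced minors}. We write $\exim_q(N)$ for the class of $GF(q)$-representable matroids having no induced minor isomorphic to $N$.

Douthitt and Oxley \cite{do1,do2,do3} determined the structure of several classes defined by excluding small induced minors. In particular, they treated every pair of connected rank-$3$ binary matroids. The large matroids in their descriptions are built from sparse pieces, such as circuits and cliques, and from very dense pieces, namely projective and affine geometries. Our aim is to find what remains of this division when an arbitrary induced minor is excluded. For ordinary minors, the Growth Rate Theorem of Geelen, Kung, and Whittle \cite{gkw}, which builds on a polynomial bound of Geelen and Kabell \cite{gk}, gives the following.

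\begin{theorem}\label{grt}
Let $q$ be a power of a prime $p$, and let $N$ be a $GF(p)$-representable matroid. A rank-$r$ $GF(q)$-representable matroid with no $N$-minor has $O(r^2)$ elements.
\end{theorem}

No such bound holds for induced minors, since all induced minors of projective geometries are projective geometries. Our main result, which is proved in Section~\ref{flats}, shows that a single very dense flat accounts for the failure.

\begin{theorem}\label{main}
For every prime $p$ and every $GF(p)$-representable matroid $N$, there is a positive number $\delta$ with the following property. For each $\varepsilon>0$, there is a number $C$ such that every non-empty member $M$ of $\exim_p(N)$ has a flat $F$ satisfying
\[
|F|\ge \delta p^{r(F)}\quad\text{and}\quad |E(M)|\le C\,r(M)^{2+\varepsilon}\,|F|.
\]
\end{theorem}

K\"uhn and Osthus \cite{ko} proved that graphs with no induced subdivision of a fixed graph and no $K_{t,t}$-subgraph have bounded average degree. Thus, once one dense subgraph is forbidden, excluding an induced minor from a graph gives the same order of density as excluding a minor. In Section~\ref{affine}, we prove a counterpart for Theorem~\ref{grt} over every finite field.

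\begin{theorem}\label{growth}
Let $q$ be a power of a prime $p$, let $N$ be a $GF(p)$-representable matroid, let $t$ be a positive integer, and let $\varepsilon>0$. There is a number $C$ such that every member $M$ of $\exim_q(N)$ with no $AG(t,p)$-restriction satisfies $|E(M)|\le C\,r(M)^{2+\varepsilon}$.
\end{theorem}

We know of no earlier subexponential bound that applies to every $N$. Bounds for matroids with an excluded affine restriction were obtained by Furstenberg and Katznelson \cite{fk}, Bonin and Qin \cite{bq}, and Ge \cite{ge}. These are necessarily exponential, because there are $GF(p)$-representable matroids of exponential size with no short circuits. The same examples show that $N$ must be $GF(p)$-representable in Theorem~\ref{growth}.

Geelen and Kroeker \cite{gkr} proved that a $GF(p)$-representable matroid of large rank has a large flat that is independent, an affine geometry, or a projective geometry; Geelen, Kroeker, and Nelson \cite{gkn} extended this to all finite fields. The next result identifies what is forced by a superquadratic number of elements.

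\begin{corollary}\label{classes}
Let $p$ be a prime, and let $\mathcal{M}$ be a class of $GF(p)$-representable matroids closed under isomorphism and induced restrictions. Then at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item for each $\varepsilon>0$, the rank-$r$ members of $\mathcal{M}$ have $O(r^{2+\varepsilon})$ elements;
\item $\mathcal{M}$ contains all affine geometries over $GF(p)$;
\item $\mathcal{M}$ contains all projective geometries over $GF(p)$; or
\item every $GF(p)$-representable matroid is an induced minor of a member of $\mathcal{M}$.
\end{enumerate}
\end{corollary}

The proofs have three main steps. In Section~\ref{poly}, we obtain a polynomial bound whose degree depends on $N$. This uses the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{ggmt1,ggmt2}. In Section~\ref{relations}, we show that a polynomial bound on all flats, whatever its degree, forces there to be few short linear relations. In Section~\ref{affine}, we show that this persists as random elements are contracted, and so we find an independent set of size $|E(M)|^{1/2-o(1)}$.

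Section~\ref{examples} shows that the exponent $2$ cannot be lowered. It also shows that the matroids in Theorem~\ref{growth} need not lie in any class to which Theorem~\ref{grt} applies.

\begin{proposition}\label{fan}
There is a graphic matroid $N$ such that every binary matroid is a minor of a member of $\exim_2(N)$ that has no $AG(4,2)$-restriction.
\end{proposition}

We have not been able to remove $\varepsilon$ from our bounds.

\begin{conjecture}
Theorems~\ref{main} and~\ref{growth} hold with $\varepsilon=0$.
\end{conjecture}

\section{Configurations and cosets}\label{config}

In this section, we translate the problem into one about sets of vectors. Until the end of Section~\ref{flats}, we fix a prime $p$, a power $q=p^a$, the field $\F=GF(q)$, and a non-empty $GF(p)$-representable matroid $N$. Constants, including those implied by $O$, depend only on $q$ and $N$ unless we say otherwise. Linear independence, rank, and the span $\spn{B}$ are taken over $\F$.

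A \textit{configuration} is a subset $A$ of a finite $\F$-vector space $V$ that contains $0$ and is closed under scalar multiplication. The $1$-dimensional subspaces in $A$ form a matroid $M$, and $|A|=(q-1)|E(M)|+1$. The induced restrictions of $M$ correspond to the intersections of $A$ with subspaces. The contractions of $M$ correspond to the images $A/U$ of $A$ in $V/U$, where $U$ is spanned by a subset of $A$. We call $A$ \textit{$N$-free} if $M\in\exim_q(N)$.

A \textit{coset} always means a coset of an additive subgroup. A set is \textit{$s$-thin} if it contains no coset with more than $s$ elements.

\begin{lemma}\label{ag}
A coset with more than $q^t$ elements contains a coset $x_0+H$, where $H$ is the subgroup generated by $h_1,\dots,h_t$, and $x_0,h_1,\dots,h_t$ are linearly independent. Hence a configuration whose matroid has no $AG(t,p)$-restriction is $q^t$-thin.
\end{lemma}
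\begin{proof}
Take any non-zero $x_0$ in the coset. The corresponding subgroup has rank at least $t+1$, so it contains suitable $h_1,\dots,h_t$. The vectors in $x_0+H$ represent $AG(t,p)$.
\end{proof}

For a real function $f$ on $V$ and an additive character $\chi$, write $\hat f(\chi)=\sum_x f(x)\chi(x)$. For a positive integer $j$, let
\[
\Psi_j(f)=\frac{1}{|V|}\sum_\chi |\hat f(\chi)|^j .
\]
Then $\Psi_j^{1/j}$ is a norm, and it is non-decreasing in $j$. Denoting $j$-fold convolution by $f^{*j}$, we have $\Psi_{2j}(f)=\sum_v f^{*j}(v)^2$. In particular, $\Psi_{2j}$ is monotone on non-negative functions. If $f\ge0$, if $v\in V$, and if $\lambda_1,\dots,\lambda_j$ are non-zero scalars, then Fourier inversion and H\"older's inequality give
\begin{equation}\label{point}
\sum_{\lambda_1x_1+\dots+\lambda_jx_j=v}f(x_1)\cdots f(x_j)\le\Psi_j(f).
\end{equation}
Let $X_1$ and $X_2$ be independent random vectors with distribution $\mu$, and let $\theta$ be a non-zero scalar. By \eqref{point} and the Cauchy--Schwarz inequality, every subset $Y$ of $V$ satisfies
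\begin{equation}\label{hit}
\Pr[X_1+\theta X_2\in Y]^2\le |Y|\,\Psi_4(\mu).
\end{equation}
For a subspace $U$, we denote the image of $\mu$ in $V/U$ by $\mu_U$.

The next result combines the Balog--Szemer\'edi--Gowers theorem (see \cite[Section 2.5]{tv}) with the polynomial Freiman--Ruzsa theorem \cite{ggmt1}, \cite[Theorem 1.1]{ggmt2}.

\begin{theorem}\label{pfr}
There is a constant $C_0\ge1$ such that, if $K\ge2$ and $B$ is a non-empty subset of $V$ with $\Psi_4(1_B)\ge|B|^3/K$, then some coset $Q$ satisfies $|Q|\le|B|$ and $|B\cap Q|\ge K^{-C_0}|B|$.
\end{theorem}

A standard truncation, as used by Bourgain and Gamburd \cite{bg}, gives a weighted form.

\begin{lemma}\label{wpfr}
If $K\ge2$ and $\nu$ is a probability distribution on $V$ with $\Psi_4(\nu)\ge\Psi_2(\nu)/K$, then some coset $Q$ satisfies $|Q|\le K^{O(1)}/\Psi_2(\nu)$ and $\nu(Q)\ge K^{-O(1)}$.
\end{lemma}
\begin{proof}
Let $\psi=\Psi_2(\nu)$ and $L=81K$, and let $B=\{x:\psi/L\le\nu(x)\le L\psi\}$. The part of $\nu$ above $L\psi$ has total mass at most $1/L$, while the part below $\psi/L$ has sum of squares at most $\psi/L$. Since $\Psi_4(f)\le(\sum_xf(x))^2\Psi_2(f)$ for $f\ge0$, each of these parts has $\Psi_4\le\psi/L$. By the triangle inequality, $\Psi_4(\nu1_B)\ge\psi/L$, so $\Psi_4(1_B)\ge L^{-5}\psi^{-3}$. As $|B|\le L/\psi$ and $\Psi_4(1_B)\le|B|^3$, we get $\Psi_4(1_B)\ge L^{-8}|B|^3$ and $|B|\ge L^{-2}/\psi$. Now apply Theorem~\ref{pfr}.
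\end{proof}

\section{A polynomial bound}\label{poly}

In this section, we find a dense coset that contains a polynomial fraction of an $N$-free configuration. The first lemma says that, if a distribution on such a configuration mixes quickly, then combinations of two samples often return to the configuration. Otherwise, we can construct a flat that is obtained from $N$ by series extensions.

\begin{lemma}\label{series}
There is a constant $C_1\ge1$ with the following property. Let $A$ be an $N$-free configuration, let $Q$ be a coset of a subgroup $H$, and let $X_1$ and $X_2$ be independent samples from a distribution $\mu$ on $A\cap Q$. Suppose $0<\gamma<1$, and $|\hat\mu(\chi)|\le\gamma$ whenever $\chi$ is non-trivial on $H$. Then, for some non-zero scalar $\theta$ and some vector $v$,
\[
\Pr[X_1+\theta X_2+v\in A]\ge C_1^{-1}\bigl(2|Q|\Psi_4(\mu)\bigr)^{-C_1/\log(1/\gamma)}.
\]
\end{lemma}
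\begin{proof}
Let $\eta$ be the maximum of the left-hand side over $\theta$ and $v$. The number $|\hat\mu(\chi)|$ depends only on the restriction of $\chi$ to $H$, and the sum of its fourth power over the characters of $H$ is $|Q|\Psi_4(\mu)$, which is at least one. Let $k$ be the least multiple of $p$ for which $\gamma^{k-4}|Q|\Psi_4(\mu)\le1/2$, and let $L=qk$. Then $k>4$. Both $\mu^{*k}$ and $\mu^{*L}$ are supported on $H$. By Fourier inversion, their values on $H$ lie between $1/(2|H|)$ and $3/(2|H|)$.

Represent $N$ by vectors $u_1,\dots,u_m$ in $GF(p)^d$. Since
\[
k\le p+4+\log(2|Q|\Psi_4(\mu))/\log(1/\gamma),
\]
it suffices to prove that $2\cdot3^mq^{mL}\eta\ge1$. Assume the contrary.

Choose $Y_1,\dots,Y_d$ independently and uniformly from $H$. Given these, choose an $m\times L$ array $(X_{il})$ with independent rows, where row $i$ consists of $L$ independent samples from $\mu$ conditioned to have sum $\sum_j(u_i)_jY_j$. Suppose we discard $k$ specified entries from each row. In each row, the conditioning multiplies the probability of any outcome for the remaining entries by a value of $\mu^{*k}$ divided by a value of $\mu^{*L}$. We deduce the following.

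\begin{sublemma}\label{dominate}
The joint distribution of $Y_1,\dots,Y_d$ and the remaining entries is at most $3^m$ times the distribution in which all are independent, each $Y_j$ is uniform on $H$, and each $X_{il}$ has distribution $\mu$.
\end{sublemma}

For an $m\times L$ array $c$ of scalars, let $T(c)=\sum_{i,l}c_{il}X_{il}$. Let $Z$ be the space of arrays in which each row $i$ has a constant value $c_i$ and $\sum_ic_iu_i=0$. Then $T$ vanishes on $Z$. Call an array \textit{trivial} if it differs from a member of $Z$ in at most one entry.

\begin{sublemma}\label{nontrivial}
If $c$ is not trivial, then $\Pr[T(c)\in A]\le2\cdot3^m\eta$.
\end{sublemma}

To see this, let $c_i$ be a value that occurs at least $k$ times in row $i$, and let $z=\sum_ic_iu_i$. Then
\[
T(c)=\sum_jz_jY_j+\sum_{i,l}(c_{il}-c_i)X_{il}.
\]
By \ref{dominate}, at the cost of a factor $3^m$, we may treat the terms here as independent. If some $z_j$ is non-zero, condition on all the other terms. The distribution of $Y_j$ is at most $2\mu^{*k}$, so $T(c)\in A$ with probability at most $2\eta$. If $z=0$, then at least two of the coefficients $c_{il}-c_i$ are non-zero. Conditioning on all but two of the corresponding terms gives the bound $\eta$. Hence \ref{nontrivial} holds.

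There is therefore an outcome in which $T(c)\in A$ only when $c$ is trivial. In this outcome, no $X_{il}$ is zero, because an array with just two non-zero entries, both in row $i$, is not trivial. Since $0\in A$, it follows that the kernel of $T$ is $Z$. Moreover, the members of $A$ in the image of $T$ are exactly the multiples of the $X_{il}$. Restrict to this flat and contract every $X_{il}$ with $l\ge2$. The linear relations among the images of $X_{11},\dots,X_{m1}$ are precisely those among $u_1,\dots,u_m$. Thus we have obtained $N$ as an induced minor, a contradiction.
\end{proof}

Next we improve polynomial density to constant density.

\begin{lemma}\label{boost}
There is a constant $\delta_0>0$ with the following property. If $A$ is an $N$-free configuration, $K\ge2$, and a coset $Q_0$ satisfies $|A\cap Q_0|\ge\max\{|A|,|Q_0|\}/K$, then some coset $Q$ satisfies $|A\cap Q|\ge\delta_0|Q|$ and $|A\cap Q|\ge K^{-O(1)}|A|$.
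\end{lemma}
\begin{proof}
Choose an integer $b\ge2a$ so large that $\gamma=q^{1/b}-1$ satisfies $\log(1/\gamma)\ge12C_0C_1$. For a coset $Q$, let $\alpha(Q)=|A\cap Q|/|Q|$ and $w(Q)=|Q|\alpha(Q)^b$. Then $w(Q_0)\ge|A|/K^b$.

Let $\K$ be a subfield of $\F$, and let $Q$ maximize $w$ among the cosets of $\K$-subspaces of $V$. Suppose $w(Q)\ge|A|/J$, where $J\ge2$. Write $B=A\cap Q$ and $\alpha=\alpha(Q)$. Since $w(Q)=|B|\alpha^{b-1}$, we have $|B|\ge|A|/J$ and $\alpha\ge1/J$. The lemma follows by applying the next assertion at most $a$ times, starting with $\K=GF(p)$ and $J=K^b$.

\begin{sublemma}\label{subfield}
Either $\alpha\ge(8C_1^2)^{-6C_0}$, or some coset $Q^+$ of a subspace over a larger subfield has $w(Q^+)\ge J^{-O(1)}|A|$.
\end{sublemma}

Let $Q$ be a coset of $H$, and let $\mu$ be uniform on $B$. A character $\chi$ that is non-trivial on $H$ is trivial on a $\K$-hyperplane of $H$. By the choice of $Q$, each of the $|\K|$ cosets of this hyperplane in $Q$ has measure at most $q^{1/b}/|\K|$. The values of $\chi$ on these cosets sum to zero, so $|\hat\mu(\chi)|\le\gamma$. Also, $|Q|\Psi_4(\mu)\le|Q|\Psi_2(\mu)=1/\alpha$. Lemma~\ref{series} now gives $\theta$ and $v$ with
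\begin{equation}\label{eta}
\eta:=\Pr[X_1+\theta X_2+v\in A]\ge\alpha^{1/(12C_0)}/(2C_1).
\end{equation}

Suppose first that $\theta\in\K$. Then $X_1+\theta X_2+v$ lies in a fixed coset of $H$, and this coset contains at most $|B|$ members of $A$. By \eqref{hit}, $\Psi_4(1_B)\ge\eta^2|B|^3$. Let $\kappa=(\eta^2/2)^{C_0}$. Intersecting the coset given by Theorem~\ref{pfr} with $Q$, we obtain a coset $Q'$ of a subgroup $H'$ of $H$ such that $\alpha(Q')\ge\kappa$ and $|H'|\ge\kappa\alpha|H|$. The $\K$-subspace $\{h:\K h\subseteq H'\}$ is the intersection of the subgroups $\lambda^{-1}H'$, where $\lambda$ runs over a basis of $\K$ over $GF(p)$. Its size is therefore at least $(\kappa\alpha)^a|H|$. Some coset $Q''$ of this subspace has $\alpha(Q'')\ge\kappa$. As $w(Q'')\le w(Q)$, we get $(\kappa\alpha)^a\kappa^b\le\alpha^b$. Since $b\ge2a$, this and \eqref{eta} imply that
\[
\alpha\ge\kappa^3\ge(8C_1^2)^{-3C_0}\alpha^{1/2},
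\]
which gives the first outcome.

Now suppose that $\theta\notin\K$. As $\mu$ is at most $1/\alpha$ times the uniform distribution on $Q$, we have $\eta\le\alpha^{-2}|A|/|H+\theta H|$. Hence $H$ has index at most $2C_1J^4$ in $H+\theta H$. Adding $\theta^{i+1}H$ to a subgroup that contains $\theta^iH$ multiplies its order by at most this index. Thus $H$ has index $J^{O(1)}$ in the $\K(\theta)$-subspace $H+\theta H+\dots+\theta^{a-1}H$. Taking $Q^+$ to be the coset of this subspace that contains $Q$, we see that \ref{subfield} holds.
\end{proof}

\begin{theorem}\label{polycoset}
There is a constant $c\ge1$ such that, for every $N$-free configuration $A$ of rank $r\ge2$, some coset $Q$ satisfies $|A\cap Q|\ge\delta_0|Q|$ and $|A\cap Q|\ge r^{-c}|A|$.
\end{theorem}
\begin{proof}
Let $\mu$ be uniform on $A$, and let $X_1,\dots,X_5$ be independent samples from $\mu$. As $A=-A$, every subspace $U$ satisfies $\Psi_4(\mu_U)=\Pr[X_1+\dots+X_4\in U]$. Among the subspaces spanned by subsets of $A$, choose $U$ maximal subject to
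\[
\Psi_4(\mu_U)\le(1+1/r)^{\dim U}\Psi_4(\mu).
\]
Let $\psi=\Psi_4(\mu_U)$. Then $\psi\le3\Psi_4(\mu)$.

\begin{sublemma}\label{energy}
$|A|\psi\ge r^{-O(1)}$.
\end{sublemma}

If $\mu(U)\ge1/2$, then $\psi\ge1/16$. Thus we may assume that $\mu(U)<1/2$. By the choice of $U$, each $x$ in $A-U$ satisfies
\[
\Pr[X_1+\dots+X_4\in(U+\F x)-U]\ge\psi/r.
\]
Taking $x=X_5$ and using \eqref{point}, we get $(q-1)\Psi_5(\mu_U)\ge\psi/(2r)$. By H\"older's inequality, $\Psi_5\le\Psi_4^{3/4}\Psi_8^{1/4}$, so $\Psi_8(\mu_U)\ge\psi/(2qr)^4$. Apply Lemma~\ref{wpfr} to $\mu_U*\mu_U$. Some translate of the resulting coset has size at most $r^{O(1)}/\psi$ and $\mu_U$-measure at least $r^{-O(1)}$.

Now choose a coset $R$ in $V/U$ that maximizes $\mu_U(R)^5/|R|$, and let $\beta=\mu_U(R)$. Then $\beta^5\ge r^{-O(1)}|R|\psi$. On the other hand, \eqref{hit} with $Y=R+R$ gives $\beta^4\le|R|\psi$. Hence $\beta\ge r^{-O(1)}$ and $|R|\psi\le r^{O(1)}$. Let $\mu'$ be $\mu_U$ conditioned on $R$. Then $\Psi_4(\mu')\le\beta^{-4}\psi\le r^{O(1)}\psi$.

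By the choice of $R$, each coset of size $|R|/p$ in $R$ has $\mu'$-measure at most $p^{-1/5}$. Thus a character $\chi$ that is not constant on $R$ takes equal values on two independent samples from $\mu'$ with probability at most $p^{-1/5}$, so
\[
|\widehat{\mu'}(\chi)|^2\le p^{-1/5}+(1-p^{-1/5})\cos(2\pi/p)<1.
\]
We may therefore apply Lemma~\ref{series} to $A/U$ and $\mu'$ with a constant value of $\gamma$. It gives a probability of at least $r^{-O(1)}$. By \eqref{hit}, the square of that probability is at most $|A|\Psi_4(\mu')$. Hence \ref{energy} holds.

It follows that $\Psi_4(1_A)\ge r^{-O(1)}|A|^3$. Theorem~\ref{pfr} and Lemma~\ref{boost} complete the proof.
\end{proof}

Furstenberg and Katznelson \cite{fk} proved the following density theorem.

\begin{theorem}\label{dhj}
Let $s$ be a positive integer and let $\alpha>0$. If a coset $Q$ is sufficiently large in terms of $p$, $s$, and $\alpha$, then every $s$-thin subset of $Q$ has fewer than $\alpha|Q|$ elements.
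\end{theorem}

Thus, when $A$ is $s$-thin, the coset in Theorem~\ref{polycoset} has bounded size.

\begin{corollary}\label{polythin}
For each $s$, there is a number $D_s$ such that every $s$-thin $N$-free configuration of rank $r\ge1$ has at most $D_sr^c$ elements.
\end{corollary}

\section{Counting linear relations}\label{relations}

In this section, we show that a thin $N$-free configuration of size $n$ has at most $n^{j/2+o(1)}$ linear relations of any fixed length $j$. We write $\ent$ for Shannon entropy. If $f$ is a non-negative function that is positive on the values of a random variable $X$, then Jensen's inequality gives
\begin{equation}\label{gibbs}
\ent(X)+\mathbf{E}\log f(X)\le\log\sum_xf(x).
\end{equation}

\begin{lemma}\label{entropy}
Let $A\subseteq V$, let $\sigma>0$, and let $\Gamma$ be a non-decreasing function on $[1,\infty)$ such that $\Psi_j(1_B)^{1/j}\le\Gamma(|B|)$ for all non-empty subsets $B$ of $A$. Suppose that $X_1,\dots,X_j$ are identically distributed random members of $A$, and that $\sum_i\lambda_iX_i$ is constant for some non-zero scalars $\lambda_1,\dots,\lambda_j$. Then
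\[
\ent(X_1,\dots,X_j)\le\sigma j\,\ent(X_1)+j\log\Bigl(\sigma\int_1^\infty\Gamma(x)x^{-\sigma-1}\,dx\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the distribution of $X_1$. Apply \eqref{gibbs} to the function $\prod_i\pi(x_i)^\sigma$ on the tuples that satisfy the given linear equation. By \eqref{point},
\[
\ent(X_1,\dots,X_j)-\sigma j\,\ent(X_1)\le\log\Psi_j(\pi^\sigma).
\]
Now $\pi^\sigma=\int_0^11_{B_u}\,du$, where $B_u=\{x:\pi(x)^\sigma>u\}$ has at most $u^{-1/\sigma}$ elements. Hence $\Psi_j(\pi^\sigma)^{1/j}\le\int_0^1\Gamma(u^{-1/\sigma})\,du$, and the lemma follows by substituting $u=x^{-\sigma}$.
\end{proof}

\begin{theorem}\label{few}
For all positive integers $s$ and $j$ and each $\varepsilon>0$, there is a number $C$ such that every probability distribution $\mu$ on an $s$-thin $N$-free configuration $A$ satisfies
\[
\Psi_j(\mu)\le C|A|^\varepsilon\,\Psi_2(\mu)^{j/2}.
\]
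\end{theorem}
\begin{proof}
Let $\mathcal{B}$ consist of all non-empty subsets of $s$-thin $N$-free configurations. In this proof, implied constants may also depend on $s$, $j$, and $\varepsilon$. We begin with a weak estimate, which comes from the usual moment bound for independent sets.

\begin{sublemma}\label{weak}
For all $j$ and all $B$ in $\mathcal{B}$, we have $\Psi_j(1_B)^{1/j}=O(|B|^{1-1/(2c)})$.
\end{sublemma}

We may assume that $j$ is even. By Corollary~\ref{polythin}, every non-empty subset $B'$ of $B-\{0\}$ has $|B'|/r(B')=O(|B|^{1-1/c})$. Thus, by Edmonds's covering theorem \cite{ed}, $B-\{0\}$ has a partition into $O(|B|^{1-1/c})$ independent sets. For an independent set $I$, the number $\Psi_j(1_I)$ counts the solutions in $I$ of $x_1+\dots+x_{j/2}=x_{j/2+1}+\dots+x_j$. No vector occurs exactly once in a solution, so $\Psi_j(1_I)^{1/j}\le j|I|^{1/2}$. Now \ref{weak} follows from the triangle and Cauchy--Schwarz inequalities.

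For even $j$, let $\tau_j$ be the infimum of the non-negative numbers $\rho$ for which $\Psi_j(1_B)^{1/j}/|B|^\rho$ is bounded on $\mathcal{B}$. Since we may replace $B$ by $B\cup(-B)$, this infimum is unchanged if we consider only sets with $B=-B$. The numbers $\tau_j$ are non-decreasing and at most one. Let $\tau$ be their limit.

\begin{sublemma}\label{half}
$\tau\le1/2$.
\end{sublemma}

Fix $\sigma$ with $1-1/(2c)<\sigma<1$. Let $j$ be even, let $1\le m<j$, and take $B$ in $\mathcal{B}$ with $B=-B$. Choose $(X_1,\dots,X_j)$ uniformly from the $\Psi_j(1_B)$ tuples in $B^j$ with sum zero, and let
\[
G_i=\ent(X_1,\dots,X_i\mid X_{i+1},\dots,X_j).
\]
Then $G_i-G_{i-1}=\ent(X_i\mid X_{i+1},\dots,X_j)$. Given $X_{i+1},\dots,X_j$, the vectors $X_1,\dots,X_i$ are identically distributed and have constant sum. Thus Lemma~\ref{entropy} and \ref{weak} give $G_i\le\sigma i(G_i-G_{i-1})+O(1)$. For $i\ge2$, we deduce that
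\[
G_{i-1}\le\Bigl(1-\frac1{\sigma i}\Bigr)G_i+O(1)\le\Bigl(\frac{i-1}{i}\Bigr)^{1/\sigma}G_i+O(1).
\]
As $G_j\le j\log|B|$, it follows that
\begin{equation}\label{gm}
G_m\le(m/j)^{1/\sigma}j\log|B|+O(1).
\end{equation}

Let $S=X_1+\dots+X_m$. Given $S$, the first $m$ entries and the last $j-m$ entries are independent, and each of these two blocks is uniform among the tuples with the required sum. Hence, by symmetry,
\[
G_j=\ent(S)+G_m+G_{j-m}\quad\text{and}\quad G_{j-m}=\mathbf{E}\log1_B^{*(j-m)}(-S).
\]
Moreover, $\ent(S)+G_m=\ent(X_1,\dots,X_m)\le m\log|B|$, while \eqref{gibbs} gives $\ent(S)+2G_{j-m}\le\log\Psi_{2(j-m)}(1_B)$. Therefore
\[
2\log\Psi_j(1_B)=2G_j\le m\log|B|+G_m+\log\Psi_{2(j-m)}(1_B).
\]
Writing $u=m/j$ and using \eqref{gm}, we get $2\tau_j\le u+u^{1/\sigma}+2(1-u)\tau$. Letting $j$ tend to infinity with the rational number $u$ fixed gives $2\tau\le1+u^{1/\sigma-1}$. Since $\sigma<1$ and $u$ can be arbitrarily small, \ref{half} holds.

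Finally, let $y=\Psi_2(\mu)^{1/2}$. Then $\mu=\int_0^y1_{B_u}\,du$, where $B_u=\{x:\mu(x)>u\}$ has at most $\min\{|A|,y^2/u^2\}$ elements. By \ref{half}, for every $j$,
\[
\Psi_j(\mu)^{1/j}\le O(|A|^{\varepsilon/(2j)})\int_0^y\min\{|A|^{1/2},y/u\}\,du.
\]
The integral equals $y(1+\frac12\log|A|)$, and the theorem follows.
\end{proof}

\section{Avoiding an affine geometry}\label{affine}

In this section, we prove Theorem~\ref{growth}. The difficulty is that contraction need not preserve thinness, as Proposition~\ref{fan} shows. We first identify some contractions that do.

For a configuration $A$, let $A^+$ be the set of sums of $2q$ members of $A$. Since $0\in A$, this includes all shorter sums. A linearly independent subset $S$ of $A$ is \textit{$k$-shallow} if every member of $A^+\cap\spn{S}$ is a linear combination of at most $k$ members of $S$. Lemma~\ref{shallow} is in the spirit of Dvo\v{r}\'ak's theorem \cite{dv} on shallow minors of graphs that exclude an induced subdivision and a complete bipartite subgraph. Its proof uses the linearity test of Blum, Luby, and Rubinfeld \cite{blr} (see also \cite[Chapter 2]{gold}).

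\begin{lemma}\label{blr}
Let $g$ be a function between finite abelian groups. If $g(h)+g(h')\ne g(h+h')$ for a proportion $\rho$ of the pairs $(h,h')$, then $g$ differs from some homomorphism on a proportion at most $6\rho$ of its domain.
\end{lemma}

\begin{lemma}\label{shallow}
For all positive integers $s$ and $k$, there is an integer $s'$ such that, if $A$ is an $s$-thin $N$-free configuration and $S$ is $k$-shallow, then $A/\spn{S}$ is $s'$-thin.
\end{lemma}
\begin{proof}
Let $U=\spn{S}$. The \textit{weight} of a vector in $U$ is the number of members of $S$ that occur in its expansion. Suppose that $A/U$ contains a coset with more than $q^t$ elements, where $t$ is large in terms of $s$ and $k$. Take $x_0+H$ in this coset as in Lemma~\ref{ag}. Identify $V/U$ with a complement $V_0$ of $U$ in $V$, chosen so that $x_0\in A$. For each $h$ in $H$, choose $g(h)$ in $U$ such that $x_0+h+g(h)\in A$, taking $g(0)=0$.

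Every vector $g(h)+g(h')-g(h+h')$ is a sum of four members of $A$, so it has weight at most $k$. By applying Lemma~\ref{blr} to each coordinate of $g$, we get a homomorphism $\ell:H\to U$ for which $g(h)-\ell(h)$ has average weight at most $6k$. As $x_0,h_1,\dots,h_t$ are linearly independent, $\ell$ extends to an $\F$-linear map from $V_0$ to $U$ that vanishes at $x_0$. Replacing $V_0$ by the graph of this map, we may assume that $\ell=0$. The weight of $g(h)$ exceeds the sum of the weights of $g(h')$ and $g(h+h')$ by at most $k$. Averaging over $h'$, we see that every $g(h)$ has weight at most $13k$.

Let $W=\spn{x_0+H}$ and $m=14kq$.

\begin{sublemma}\label{lowweight}
If $y\in W$ and $u\in U$ satisfy $y+u\in A$, then $u$ has weight at most $m$.
\end{sublemma}

By expanding scalars in a basis of $\F$ over $GF(p)$, we can write $y$ as a linear combination of $x_0$ and $a$ members of $H$. As $a+1\le q$, it follows that $y=\sum_{i=1}^q\lambda_i(x_0+z_i)$, with each $z_i$ in $H$. Then $u-\sum_i\lambda_ig(z_i)$ is a sum of $q+1$ members of $A$, so it has weight at most $k$. Hence \ref{lowweight} holds.

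For a positive integer $d$, let $G$ be a maximal subset of $\{1\}\times GF(p)^d$ in which every set of at most $4m$ vectors is linearly independent. By maximality, $p^d\le(p|G|)^{4m}$. We can therefore fix $d$, independently of $t$, so that
\begin{equation}\label{bigG}
|G|>D_{q^{2m}}(d+1)^c.
\end{equation}
Let $\Pi$ be the set of vectors in $\F^{d+1}$ that are linear combinations of at most $m$ members of $G$.

\begin{sublemma}\label{pithin}
$\Pi$ is $q^{2m}$-thin.
\end{sublemma}

Each member of $\Pi$ has a unique coefficient vector in $\F^G$ with at most $m$ non-zero entries, and every relation $y_1+y_2=y_3+y_4$ in $\Pi$ also holds for these coefficient vectors. Thus the coefficient vectors of the members of a coset in $\Pi$ form a coset in $\F^G$. A coordinate that does not vanish on this coset is non-zero on at least half of it. There are at most $2m$ such coordinates, so \ref{pithin} holds.

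Define a random linear map $\phi:\F^{d+1}\to W$ by sending the first standard basis vector to a uniform member of $x_0+H$ and the others to uniform members of $H$, all independently. Then $\phi(G)\subseteq x_0+H$. Moreover, the images of the members of any basis of $GF(p)^{d+1}$ are independent, and each is uniform on a coset of $H$. For $G'\subseteq G$, let $U(G')$ be the span of the members of $S$ that occur in $g(\phi(z)-x_0)$ for some $z$ in $G'$.

Fix $G'\subseteq G$ with $|G'|\le m$, and fix $y$ in $\F^{d+1}-\spn{G'}$. Extend $G'$ to a basis of $GF(p)^{d+1}$. Some basis vector outside $G'$ has a non-zero coefficient in $y$. Condition on the images of all the other basis vectors. Then $U(G')$ is determined and has at most $q^{m^2}$ elements, while $\phi(y)$ is uniform on a coset of size $p^t$. By Theorem~\ref{dhj}, the probability that $\phi(y)+U(G')$ meets $A$ tends to zero as $t$ increases. The number of pairs $(G',y)$ does not depend on $t$. Hence we can fix $\phi$ so that, whenever $|G'|\le m$ and $\phi(y)+U(G')$ meets $A$, we have $y\in\spn{G'}$. Taking $G'=\emptyset$ shows that $\phi$ is injective.

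Let $B=\{y\in\F^{d+1}:\phi(y)+U(G)\text{ meets }A\}$. This configuration is isomorphic to an intersection of $A/U(G)$ with a subspace, so it is $N$-free. Clearly $G\subseteq B$. If $\phi(y)+u\in A$ with $u\in U(G)$, then, by \ref{lowweight}, $u\in U(G')$ for some $G'$ with $|G'|\le m$. Thus $B\subseteq\Pi$. Now \ref{pithin} and \eqref{bigG} contradict Corollary~\ref{polythin}.
\end{proof}

\begin{theorem}\label{rank}
Let $s$ be a positive integer and let $0<\varepsilon<1/2$. If $n$ is sufficiently large, then every $s$-thin $N$-free configuration $A$ of size $n$ has rank at least $\lfloor n^{1/2-\varepsilon}\rfloor$.
\end{theorem}
\begin{proof}
Let $t=\lfloor n^{1/2-\varepsilon}\rfloor$ and $k=\lceil4q/\varepsilon\rceil$, and take $s'$ from Lemma~\ref{shallow}. Let $X_1,\dots,X_t$ be independent samples from the uniform distribution $\mu$ on $A$. We show that they are linearly independent with probability $1-o(1)$ as $n$ tends to infinity.

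A \textit{combination with support $I$} is an expression $\sum_{i\in I}\lambda_iX_i$ in which every $\lambda_i$ is a non-zero scalar. Its \textit{length} is $|I|$. There are at most $(qt)^j$ combinations of length $j$. By Theorem~\ref{few}, $\Psi_j(\mu)\le n^{-j/2+o(1)}$ for each fixed $j$.

\begin{sublemma}\label{short}
With probability $1-o(1)$,
\begin{enumerate}[label=(\roman*)]
\item no combination whose length is between $1$ and $k$ equals zero; and
\item the sum of $(\mu*\mu)(v)$ over all combinations $v$ of length at most $k$ is at most $n^{-1+\varepsilon}$.
\end{enumerate}
\end{sublemma}

By \eqref{point}, the probability that (i) fails is at most $\sum_{j=1}^k(qt)^j\Psi_j(\mu)$, which is $o(1)$. The sum in (ii) has expectation at most $\sum_{j=0}^k(qt)^j\Psi_{j+2}(\mu)$, which is at most $n^{-1+o(1)}$. Thus \ref{short} follows from Markov's inequality.

For $J\subseteq[t]$, let $U_J=\spn{X_i:i\in J}$. Call $J$ \textit{good} if $A^+$ contains no combination of length more than $k$ whose support is contained in $J$. Subsets of good sets are good. Call $U_J$ \textit{tame} if $A/U_J$ is $s'$-thin and $\Psi_2(\mu_{U_J})\le n^{-1+\varepsilon}$.

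\begin{sublemma}\label{tame}
If (i) and (ii) hold and $J$ is good, then $(X_i:i\in J)$ is linearly independent and $U_J$ is tame.
\end{sublemma}

Independence follows from (i) and the fact that $0\in A^+$. The set $\{X_i:i\in J\}$ is then $k$-shallow, so $A/U_J$ is $s'$-thin. Moreover, $\Psi_2(\mu_{U_J})=(\mu*\mu)(U_J)$, and $\mu*\mu$ is supported on $A^+$. Hence (ii) gives the required bound, and \ref{tame} holds.

For a $(k+1)$-element subset $I$ of $[t]$, let $J(I)=[\max I]-I$. Let $\mathcal{E}_I$ be the event that $U_{J(I)}$ is tame and some combination with support $I$ lies in $A^++U_{J(I)}$. Condition on $(X_i:i\in J(I))$, and suppose that $U=U_{J(I)}$ is tame. The images in $V/U$ of the vectors $X_i$ with $i$ in $I$ are independent samples from $\mu_U$. As $|A^+|\le n^{2q}$, it follows from \eqref{point} and from Theorem~\ref{few} applied to $A/U$ that
\[
\Pr[\mathcal{E}_I]\le n^{2q-(k+1)(1-\varepsilon)/2+o(1)}.
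\]
There are at most $t^{k+1}$ choices for $I$. Thus the probability that some $\mathcal{E}_I$ occurs is at most $n^{2q-(k+1)\varepsilon/2+o(1)}$, which is $o(1)$.

Finally, suppose that (i) and (ii) hold and that no $\mathcal{E}_I$ occurs. Assume that $[t]$ is not good, and let $m$ be least such that $[m]$ is not good. Then $A^+$ contains a combination of length more than $k$ whose support has maximum $m$. Let $I$ be a $(k+1)$-element subset of this support containing $m$. As $J(I)\subseteq[m-1]$, the space $U_{J(I)}$ is tame by \ref{tame}. The terms of the combination outside $I$ lie in this space, so $\mathcal{E}_I$ occurs, a contradiction. We conclude that $[t]$ is good. By \ref{tame}, $X_1,\dots,X_t$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
By Lemma~\ref{ag}, a configuration representing $M$ is $q^t$-thin. Now apply Theorem~\ref{rank} with a sufficiently small value of its parameter $\varepsilon$.
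\end{proof}

\section{Dense flats}\label{flats}

In this section, we take $q=p$ and prove Theorem~\ref{main}. Let $A$ be an $N$-free configuration of rank $r\ge2$. Call a subspace $W$ \textit{dense} if $|A\cap W|\ge\delta_0|W|/p$, and let $\omega$ be the maximum of $|A\cap W|$ over the dense subspaces $W$. Then $\omega\ge p$. The span of a coset $Q$ has at most $p|Q|$ elements, so Theorem~\ref{polycoset} gives $|A|\le r^c\omega$. We shall reduce to Theorem~\ref{rank} by intersecting $A$ with a random subspace whose index is slightly larger than $\omega$. The next lemma ensures that the intersection is thin.

\begin{lemma}\label{count}
There is a constant $C_2$ such that, for every positive integer $s$, at most $r^{C_2}(C_2\omega)^{s+1}$ tuples $(x_0,\dots,x_s)$ have their affine span contained in $A$.
\end{lemma}
\begin{proof}
Let $B$ be a non-empty subset of $A$, and write $\Psi_4(1_B)=2|B|^3/K$. Then $K\ge2$. By Theorem~\ref{pfr}, some subspace $W$ has $|W|\le p|B|$ and $|A\cap W|\ge K^{-C_0}|B|$. Applying Lemma~\ref{boost} to $A\cap W$ with $Q_0=W$, we get $\omega\ge K^{-O(1)}|B|$. Hence $K\ge(|B|/\omega)^{12\gamma}$ for a constant $\gamma$ with $0<\gamma\le1/12$. Since $\Psi_3^2\le\Psi_2\Psi_4$, we deduce that
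\[
\Psi_3(1_B)^{1/3}\le2|B|^{2/3}\min\{1,(\omega/|B|)^{2\gamma}\}.
\]
We use this bound in Lemma~\ref{entropy}, with $j=3$ and $\sigma=2/3-\gamma$. The integral there is at most
\[
2\int_0^\infty\min\{x^\gamma,\omega^{2\gamma}x^{-\gamma}\}\,\frac{dx}{x}=\frac{4\omega^\gamma}{\gamma}.
\]
Thus, for some constant $C\ge1$, we have the following.

\begin{sublemma}\label{triple}
If $X$, $Y$, and $Z$ are identically distributed in $A$, and $X+Y-Z$ is constant, then $\ent(Y\mid X)\le(1-3\gamma)\ent(X)+3\gamma\log(C\omega)$.
\end{sublemma}

Choose $(X_0,\dots,X_s)$ uniformly from the tuples being counted, and let
\[
h_i=\ent(X_i\mid X_0,\dots,X_{i-1})-\log(C\omega).
\]
Both $h_0$ and $h_1$ are at most $c\log r$. For $1\le i<s$, the set of tuples is permuted by interchanging $x_i$ and $x_{i+1}$, and also by replacing $x_i$ by $x_i+x_{i+1}-x_0$. Hence, given $X_0,\dots,X_{i-1}$, the vectors $X_i$, $X_{i+1}$, and $X_i+X_{i+1}-X_0$ are identically distributed. By \ref{triple}, $h_{i+1}\le(1-3\gamma)h_i$. Therefore $\sum_ih_i\le(1+1/(3\gamma))c\log r$, and the lemma follows from the chain rule for entropy.
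\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ represent $M$, and let $r=r(M)$. We take $\delta=\delta_0/p^2$. When $r$ is bounded, a one-element flat suffices, so we may assume that $r$ is large in terms of $\varepsilon$. A dense subspace attaining $\omega$ gives a flat $F$ with
\[
|F|=(\omega-1)/(p-1)\ge\omega/p\ge\delta p^{r(F)}.
\]
As $\varepsilon$ is arbitrary, it is enough to show that $|E(M)|<\omega r^{2+3\varepsilon}$. Assume the contrary.

Fix an integer $s>C_2/\varepsilon$, and choose an integer $m$ with $\omega r^\varepsilon\le p^m<p\omega r^\varepsilon$. Let $W$ be the kernel of a uniformly random linear map from $V$ to $GF(p)^m$. By Lemma~\ref{count}, the expected number of linearly independent $(s+1)$-tuples in $W$ whose affine span lies in $A$ is at most $r^{C_2}(C_2r^{-\varepsilon})^{s+1}$, which is $o(1)$. Every coset in $A\cap W$ with more than $p^s$ elements contains such a tuple. Hence $A\cap W$ is $p^s$-thin with probability $1-o(1)$.

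The events that the elements of $M$ lie in $W$ are pairwise independent, and each has probability $p^{-m}$. By Chebyshev's inequality, $|A\cap W|\ge r^{2+2\varepsilon}/(2p)$ with probability $1-o(1)$. Since $A\cap W$ is $N$-free and has rank at most $r$, this contradicts Theorem~\ref{rank}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
Suppose that (i) and (iv) fail. By Theorem~\ref{rank}, the configurations $A$ representing members of $\mathcal{M}$ contain arbitrarily large cosets $x+H$. By Lemma~\ref{ag}, we may assume that $x\notin H$. Graham, Leeb, and Rothschild \cite{glr} proved that every $2$-colouring of a sufficiently large projective geometry over $GF(p)$ has a monochromatic flat of any prescribed rank. Thus there are arbitrarily large subspaces $H'$ of these spaces $H$ for which $A\cap H'$ is $\{0\}$ or $H'$. Then $A\cap(\F x+H')$ represents an affine or a projective geometry, respectively. One of these two cases occurs in unbounded rank, and taking flats gives (ii) or (iii).
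\end{proof}

\section{Examples}\label{examples}

In this section, we describe some limits on how far our results can be strengthened. The matroid $M(K_{m+1})$ has rank $m$ and $\binom{m+1}{2}$ elements, and it has neither $M^*(K_5)$ nor $AG(3,p)$ as a minor. Thus the exponent $2$ is best possible in Theorem~\ref{growth}.

For Theorem~\ref{main}, let $A$ represent $M(K_{m+1})$ over $GF(p)$, and let $0\le k\le m$. Then $A\times GF(p)^k$ represents a matroid $M$ obtained from $M(K_{m+1})$ by $k$ conings. By \cite[Theorem 1.5]{do3}, every induced minor of $M$ arises from a graphic matroid by conings. As $M^*(K_5)$ is non-graphic and has no triangles, $M\in\exim_p(M^*(K_5))$. If a subspace projects onto a space of dimension $j$ in the first factor, then a proportion $O((j+1)^2p^{-j})$ of its vectors lie in $A\times GF(p)^k$. Hence, for fixed $\delta$, every flat $F$ with $|F|\ge\delta p^{r(F)}$ has $O(p^k)$ elements, whereas $|E(M)|\ge p^kr(M)^2/8$.

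The flat in Theorem~\ref{main} cannot be required to be an affine or projective geometry. Let $M$ consist of the vectors in $GF(2)^{2m}$ on which $f(x)=x_1x_2+\dots+x_{2m-1}x_{2m}$ equals one. This is an even-plane matroid in the sense of \cite{bkknp}, that is, each of its rank-$3$ flats has even size. Contracting an element $e$ produces all the points of a projective hyperplane, namely the image of $\{x:f(x+e)\ne f(x)\}$. Hence $M\in\exim_2(U_{3,3})$. It has $2^{2m-1}-2^{m-1}$ elements, but a coset on which $f$ is constant has at most $2^m$ elements.

We finish with the construction promised in the introduction. Its use of a long ordered path was suggested by the graphs of Pohoata \cite{po}, which were also found by Davies.

\begin{proof}[Proof of Proposition~\ref{fan}]
Order $P=GF(2)^d$ by reading its members as binary expansions. Let $Z$ be a binary vector space with basis $\{v_x:x\in P\}$. Let $M_d$ be represented in $P\oplus Z$ by the \textit{spokes} $s_x=x+v_x$, for $x$ in $P$, and the \textit{rim elements} $v_x+v_y$, for consecutive $x$ and $y$. Projecting these vectors onto $Z$ gives the cycle matroid of a fan. The ground set of $M_d$ is the union of two independent sets, so $M_d$ has no $AG(4,2)$-restriction. Contracting $s_0$ and the rim gives $PG(d-1,2)$. Since there are graphs of girth at least five with arbitrarily large average degree, it suffices to prove the following: if $M'$ is an induced minor of $M_d$ of rank $r\ge1$ with no circuit of size three or four, then $|E(M')|\le100r$.

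Let $M'=(M_d|F)/C$, where $F$ is a flat. We may assume that $F$ contains a spoke. Let $P'=P\cap\spn{F}$, and let $b_1,\dots,b_m$ be the reduced echelon basis of $P'$, listed with leading digits of increasing significance. The members of a coset of $P'$ are obtained in increasing order by starting at the least member and counting in binary with respect to this basis. Thus consecutive members differ by one of the linearly independent vectors $d_i=b_1+\dots+b_i$. For each integer $i$, let $P_i$ be the span of those $d_l$ with $l\le i$. The cosets of $P_i$ divide each coset of $P'$ into runs of consecutive members.

If $J$ is an interval of $P$ whose rim elements all lie in $F$, then, as $F$ is a flat, the set $Y_J=\{x\in J:s_x\in F\}$ is empty or is the intersection of $J$ with a coset of $P'$. A \textit{segment} is a maximal interval whose rim elements all lie in $C$. For $x$ and $y$ in the same segment, $s_x+s_y\equiv x+y$ modulo $\spn{C}$.

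Choose $k$ so that the largest set $Y_J$, over all segments $J$, has size at least $2^k$ and less than $2^{k+1}$. This set contains a coset of $P_{k-1}$. Because $M'$ has no circuit of size three or four, the image of $P_{k-1}$ modulo $\spn{C}$ has at most two elements. Hence the image of $R=P_{k+2}$ has at most sixteen. If $J$ is a segment, or is the union of two segments joined by a rim element of $F$, then $Y_J$ meets at most two cosets of $R$, and the sum of any two members of $Y_J$ lies in
\[
D=\{0,d_1,\dots,d_m\}+R.
\]

Each cycle of the fan consists of two spokes and the rim path between them. It follows that $P\cap\spn{C}$ is spanned by members of $D$, so $R+(P\cap\spn{C})$ is spanned by some of the $d_i$. It also follows that an element of $F$ that becomes a loop when $C$ is contracted in the fan is congruent modulo $\spn{C}$ to a member of $D$. Since the $d_i$ are linearly independent, these elements give at most $16(r+1)$ points of $M'$.

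The other elements of $F-C$ form an outerplanar graph of rank at most $r$, so they fall into at most $2r$ parallel classes of that graph. Each class consists of at most two rim elements together with spokes from one segment, and so it gives at most $2+32$ points of $M'$. We conclude that $|E(M')|\le16(r+1)+68r\le100r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blr} M. Blum, M. Luby, and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \textit{J. Comput. System Sci.} \textbf{47} (1993), 549--595.

\bibitem{bkknp} M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson, and L. Postle, The structure of binary matroids with no induced claw or Fano plane restriction, \textit{Adv. Comb.} (2019); arXiv:1806.04188.

\bibitem{bq} J. Bonin and H. Qin, Size functions of subgeometry-closed classes of representable combinatorial geometries, \textit{Discrete Math.} \textbf{224} (2000), 37--60.

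\bibitem{bg} J. Bourgain and A. Gamburd, Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb{F}_p)$, \textit{Ann. of Math.} \textbf{167} (2008), 625--642.

\bibitem{do1} J. D. Douthitt and J. Oxley, Chordal matroids arising from generalized parallel connections, \textit{Adv. in Appl. Math.} \textbf{153} (2024), 102631.

\bibitem{do2} J. D. Douthitt and J. Oxley, Chordal matroids arising from generalized parallel connections II, arXiv:2405.02099.

\bibitem{do3} J. D. Douthitt and J. Oxley, Classes of binary matroids with small lists of excluded induced minors, arXiv:2412.05739.

\bibitem{dv} Z. Dvo\v{r}\'ak, Induced subdivisions and bounded expansion, \textit{European J. Combin.} \textbf{69} (2018), 143--148.

\bibitem{ed} J. Edmonds, Minimum partition of a matroid into independent subsets, \textit{J. Res. Nat. Bur. Standards Sect. B} \textbf{69B} (1965), 67--72.

\bibitem{fk} H. Furstenberg and Y. Katznelson, An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory, \textit{J. Analyse Math.} \textbf{45} (1985), 117--168.

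\bibitem{ge} W. Ge, The K\H{o}vari--S\'os--Tur\'an theorem for $GF(q)$-representable matroids, arXiv:2607.15226.

\bibitem{gk} J. Geelen and K. Kabell, Projective geometries in dense matroids, \textit{J. Combin. Theory Ser. B} \textbf{99} (2009), 1--8.

\bibitem{gkr} J. Geelen and M. E. Kroeker, Unavoidable flats in matroids representable over prime fields, arXiv:2309.15185.

\bibitem{gkn} J. Geelen, M. E. Kroeker, and P. Nelson, Unavoidable flats in $GF(q)$-representable matroids, arXiv:2610.22135.

\bibitem{gkw} J. Geelen, J. P. S. Kung, and G. Whittle, Growth rates of minor-closed classes of matroids, \textit{J. Combin. Theory Ser. B} \textbf{99} (2009), 420--427.

\bibitem{gold} O. Goldreich, \textit{Introduction to Property Testing}, Cambridge University Press, 2017.

\bibitem{ggmt1} W. T. Gowers, B. Green, F. Manners, and T. Tao, On a conjecture of Marton, \textit{Ann. of Math.} \textbf{201} (2025), 515--549.

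\bibitem{ggmt2} W. T. Gowers, B. Green, F. Manners, and T. Tao, Marton's conjecture in abelian groups with bounded torsion, arXiv:2404.02244.

\bibitem{glr} R. L. Graham, K. Leeb, and B. L. Rothschild, Ramsey's theorem for a class of categories, \textit{Adv. Math.} \textbf{8} (1972), 417--433.

\bibitem{ko} D. K\"uhn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, \textit{Combinatorica} \textbf{24} (2004), 287--304.

\bibitem{ox} J. Oxley, \textit{Matroid Theory}, Second edition, Oxford University Press, 2011.

\bibitem{po} A. C. Pohoata, \textit{Unavoidable induced subgraphs of large graphs}, Senior thesis, Princeton University, 2014.

\bibitem{tv} T. Tao and V. Vu, \textit{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
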